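# The optimal purity of polarizing qubit gates made of dispersive phase plates

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The loss of purity in an arbitrary stack of dispersive phase plates is considered without linearization of the dispersion law. For every nontrivial one-qubit gate and every spectral band, the smallest attainable loss is proved to decay exponentially with the total thickness, and the exponent is calculated exactly. The optical length needed to cancel dispersion to order $n$ is found asymptotically. It is about $1.688\pi n$ for half-wave plates and rotators and $1.502\pi n$ for all other gates, against $2\pi n$ for the known families of composite gates. The same constants give the speed limit for resonant qubit gates that are robust to amplitude errors.

## 1. INTRODUCTION

A phase plate entangles the polarization of light with its spectrum, so the element that performs a quantum gate is also a source of decoherence. Bogdanov et al. [1] calculated the $\chi$-matrix and the purity of one plate in a linear approximation; related models were applied to tomography and polarization echo [2–4]. The aim of the present work is to find the highest purity with which any set of plates of given total thickness can perform a given gate.

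Stacks of plates can compensate dispersion [5], and their design is equivalent to that of composite pulses correcting amplitude errors [6]. The best families known to us spend an optical length, or pulse area, of $2\pi$ per order of compensation [7–9]. The optimality results of [7, 8] concern sequences of prescribed equal pulses. Shorter controls have been found numerically at low orders [10, 11], and time bounds are available for first-order robustness [12, 13]. To our knowledge, neither the optimal cost per order nor the optimal error exponent on a finite band has been determined. We obtain both.

Section 2 describes the model and states the results. Section 3 constructs an auxiliary potential. It is used in section 4 to bound the purity of every stack and in section 5 to build stacks that attain the bound. Conclusions are drawn in section 6.

## 2. QUANTUM OPERATION OF A STACK OF PHASE PLATES

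Let the plates be made of one material. The $k$-th plate has an arbitrary orientation $\alpha_k$ and optical length $\theta_k>0$ at the design wavelength $\lambda_0$. At the wavelength $\lambda$ the stack performs the transformation

$$U(s)=\prod_k \exp\Big[-\frac{is\theta_k}{2}(\sigma_z\cos2\alpha_k+\sigma_x\sin2\alpha_k)\Big],\qquad s=\frac{\lambda_0\,\Delta n(\lambda)}{\lambda\,\Delta n(\lambda_0)}, \tag{1}$$

where $\Delta n$ is the birefringence. The total optical length $\Theta=\sum\theta_k=2\pi\Delta n(\lambda_0)h/\lambda_0$ measures the total thickness $h$.

The spectrum defines a probability distribution $\mu$ of $s$. We assume that it is carried by a band $[a,b]$, $0<a<1<b$, and has an almost everywhere positive density there. This covers the uniform and triangular spectra of [1], and also Gaussian and sinc$^2$ spectra behind a band-pass filter.

Write $U=u_0I+i(u_1\sigma_x+u_2\sigma_y+u_3\sigma_z)$. For real $s$, $u(s)$ is a unit vector in $\mathbb R^4$. The target gate is represented in the same way by a unit vector $v$, defined up to sign. In the corresponding Bell basis, the Choi-Jamiolkowski state, its purity and the process fidelity are

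$$\rho_\chi=\int uu^Td\mu,\qquad P=\iint\big(u(s)\cdot u(s')\big)^2d\mu(s)\,d\mu(s'),\qquad \mathcal F=\int(v\cdot u)^2d\mu. \tag{2}$$

For one plate $P=\frac12\big(1+|\int e^{is\Theta}d\mu|^2\big)$, which becomes the formula of [1] when $s(\lambda)$ is linearized.

Two properties of (1) will be needed. The Leibniz rule gives, for complex $z$ and any $\tau\ge\Theta/2$,

$$|u^{(k)}(z)|\le\tau^ke^{\tau|\operatorname{Im}z|},\qquad k=0,1,\dots \tag{3}$$

The identities $U(0)=I$ and $U(-s)=\sigma_yU(s)\sigma_y$ give

$$u(0)=(1,0,0,0),\qquad u_0,u_2\ \text{are even},\qquad u_1,u_3\ \text{are odd}. \tag{4}$$

We exclude the identity gate and assign a class $\nu$ to every other gate. Half-wave plates ($v_0=v_2=0$) and polarization rotators ($v_1=v_3=0$) have $\nu=2$. All remaining gates, including the quarter-wave plate, have $\nu=1$.

Let $P_{\max}(\Theta)$ be the supremum of $P$ over all stacks of length at most $\Theta$ with $u(1)=\pm v$. *Our first result is that, for every gate of class $\nu$,*

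$$\lim_{\Theta\to\infty}\frac1\Theta\ln\frac1{1-P_{\max}(\Theta)}=\kappa_\nu(a,b), \tag{5}$$

*with the exponents (6) and (8) below. The same limit holds for the best fidelity, with or without the condition $u(1)=\pm v$.*

Put $D(z)=(z^2-a^2)(z^2-b^2)$. Then

$$\kappa_2=\frac12\int_0^a x\sqrt{\frac{B^2-x^2}{D(x)}}\,dx=\frac12\int_b^B x\sqrt{\frac{B^2-x^2}{D(x)}}\,dx, \tag{6}$$

where the second equality determines $B>b$. For the other class consider the cubic equation

$$G^3-3S_1G+2S_2=0,\qquad S_j(z)=\frac{z^2(z^2-r_j)}{D(z)}, \tag{7}$$

with $r_1=a^2+b^2+2ab/\sqrt3$ and $r_2=a^2+b^2+\sqrt3\,ab$. For $z=x\in(0,a)$ it has a pair of non-real roots $G(x),\overline{G(x)}$, and

$$\kappa_1=\frac13\int_0^a|\operatorname{Im}G(x)|\,dx. \tag{8}$$

We shall see that $\kappa_1>\kappa_2$ for every band. Thus half-wave plates and rotators are strictly harder to protect than any other gate.

Next, let $\Theta_n$ be the infimum of the lengths of stacks with $u(s)=\pm v+O((s-1)^{n+1})$. On a line of small width $\varepsilon$ such a stack has $1-P=O(\varepsilon^{2n+2})$. *Our second result is that $\Theta_n/n\to c_\nu$, where*

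$$c_1=12\sqrt{\frac2{\sqrt3}-1}\approx1.502\pi,\qquad c_2=\frac8{\sinh t_*}\approx1.688\pi,\qquad t_*\tanh t_*=1,\quad t_*>0. \tag{9}$$

The number $1/\sinh t_*=0.6627\ldots$ is the Laplace limit constant. The savings relative to $2\pi$ per order are about 25% and 16%.

Relations (3) and (4) also hold for any shaped resonant pulse of area $\Theta$, with $s$ the relative Rabi frequency and $\sigma_y$ the undriven axis. The lower bounds use nothing else about $U$. Hence (9) gives the asymptotics of the robust quantum speed limit for amplitude errors defined in [11].

The areas computed in [11] for $n=1,2,3$ grow in steps between $1.63\pi$ and $1.74\pi$ for the gates $X,Z,S$, which have $\nu=2$. For the gate $H$, which has $\nu=1$ in the axes of that work, the steps are $1.45\pi$ and $1.63\pi$. These values are compatible with (9), though the orders are too low to test it.

## 3. AUXILIARY POTENTIAL

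We construct a subharmonic function that describes the logarithm of the smallest possible error. Related constructions appear in the approximation of the sign function [14], and three-sheeted algebraic functions of the type used below are familiar from Angelesco systems [15] and the $O(n)$ matrix model [16]. In this section the case $a=b=1$ is also allowed.

We first find a number $B>b$ and a function $g$, holomorphic in the upper half-plane and continuous up to the real axis except at $\pm a,\pm b$, such that

$$g(0)=0,\qquad g(z)=1+O(z^{-2})\quad(z\to\infty), \tag{10}$$

and, for $x>0$,

$$g(x)=k(x)\sqrt{\frac{x^2-B^2}{D(x)}},\qquad \operatorname{Re}g(-x)\ge0,\qquad \operatorname{Im}g(-x)=-\frac\nu2\operatorname{Im}g(x). \tag{11}$$

Here $k$ is positive and analytic. The square root is positive for $x>B$ and is continued through the upper half-plane. Its phase is therefore $i$ on $(b,B)$, $1$ on $(a,b)$ and $-i$ on $(0,a)$.

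For $\nu=2$ we take $g=z\sqrt{(z^2-B^2)/D}$, with $B$ to be fixed below.

For $\nu=1$ we use (7). Its discriminant is $108z^4L(z^2)/D^3$, where

$$L(\xi)=\xi(\xi-r_1)^3-(\xi-r_2)^2(\xi-a^2)(\xi-b^2).$$

The definitions give $3r_1=2r_2+a^2+b^2$ and $3r_1^2=2r_2^2+a^4+b^4$. The roots of the two quartics thus have equal sums and equal sums of squares, so $L$ is linear. Since $L(r_1)<0<L(r_2)$, it is a positive multiple of $\xi-B^2$ with $r_1<B^2<r_2$.

It follows that (7) has three distinct holomorphic roots in the upper half-plane. All three are real on $(a,b)$ and $(B,\infty)$. Exactly one is real on the gaps $(0,a)$ and $(b,B)$, and on the imaginary axis. Label the roots so that $G_0<G_1<G_2$ for $x>B$, and put

$$g=(G_1-G_0)/3.$$

At zero all roots vanish. At infinity $G_0=-2+O(z^{-2})$, and the discriminant gives $G_1-G_2=O(z^{-3})$. This proves (10).

Let us follow $G_2$ along the positive axis. On the gaps and at $B$ the product of the roots, $-2S_2$, is positive. The simple root at $B$ is therefore positive, hence the largest, and $G_2$ continues analytically as the positive real root on $(b,B)$.

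At $a$ and $b$, equation (7) multiplied by $D$ becomes linear with a positive root. So one root is analytic near each of these points, and the other two behave as $\pm\sqrt{3S_1}$. The analytic root is the real root on the adjacent gap and the middle root on $(a,b)$. No root vanishes on $(a,b)$. Consequently $G_2$ is analytic and positive for all $x>0$.

Vieta's formulas give

$$9g^2=12S_1-3G_2^2. \tag{12}$$

On $x>0$ this function has the poles of $1/D$. By the discriminant formula, its only zero there is a simple zero at $B$. This proves the first relation in (11).

On the imaginary axis $G_0$ is real and $G_1=\overline{G_2}$. Reflection then gives

$$\overline{g(-\bar z)}=\frac{G_2(z)-G_0(z)}3=\frac{g(z)+G_2(z)}2,$$

which proves the other two relations.

For both classes we now define

$$\varphi(z)=\operatorname{Im}\int_0^zg(\zeta)\,d\zeta\quad(\operatorname{Im}z\ge0),\qquad\varphi(\bar z)=\varphi(z). \tag{13}$$

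By (11), $\varphi(-x)=\frac\nu2\varphi(x)$ for $x>0$, and $\varphi$ is constant on $[B,\infty)$. By (10), $\varphi-|\operatorname{Im}z|$ has a limit at infinity. For $\nu=1$ these facts force $\varphi(B)=0$.

For $\nu=2$ we impose $\varphi(B)=0$ as the equation for $B$. When $a<b$, this is the second equality in (6). After division by $\sqrt{B^2-b^2}$, the first integral there decreases with $B$ and the second increases from zero to infinity, so the solution exists and is unique. When $a=b=1$ and $B=\cosh t$, the substitution $y=\sqrt{B^2-x^2}$ gives

$$\varphi(B)=-\,\mathrm{p.v.}\!\int_0^B\frac{y^2\,dy}{y^2-\sinh^2t}=t\sinh t-\cosh t,$$

so $B=\cosh t_*$. Integration along a semicircle shows that $\varphi(B)$ is continuous in $(a,b,B)$. It changes sign only once, so its root $B$ is continuous as $a,b\to1$.

We have obtained

$$\varphi(x)=-2w(x),\qquad\varphi(-x)=-\nu w(x),\qquad x\ge0. \tag{14}$$

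The function $w$ increases strictly from $0$ on $[0,a]$, equals $\kappa_\nu$ on $[a,b]$, decreases to $0$ on $[b,B]$ and vanishes afterwards.

The normal derivative of $\varphi$ on the real axis is $\operatorname{Re}g\ge0$. Hence $\varphi$ is subharmonic, and its Riesz measure $\Lambda=\Delta\varphi/2\pi$ lies on the real axis with density $\operatorname{Re}g/\pi$. In particular, $\varphi$ is harmonic across the two gaps. Moreover, $\varphi=o(|z|)$ at zero, $\varphi-|\operatorname{Im}z|\to0$ at infinity, and $\varphi$ is even if $\nu=2$.

For $a=b=1$ the plateau of $w$ becomes a logarithmic pole. The function $g$ has residues $2im_\nu$ at $1$ and $i\nu m_\nu$ at $-1$, and $\Lambda$ has atoms $2m_\nu$ and $\nu m_\nu$ at these points. From (12) and the explicit formula for $\nu=2$,

$$m_1=\sqrt{\frac{1+2/\sqrt3}{12}},\qquad m_2=\frac{\sinh t_*}4,\qquad c_\nu=\frac2{m_\nu}. \tag{15}$$

For the band $[1-\varepsilon,1+\varepsilon]$, the quantity $|g(x)|\sqrt{(a-x)(b-x)}$ is uniformly bounded on $(0,a)$ and tends to $2m_\nu$ as $x\to1$, $\varepsilon\to0$. For $\nu=2$ this follows from the continuity of $B$. For $\nu=1$ it follows from (12) and the bound $0<G_2\le2S_2/(3S_1)$ on $(0,a)$. Integrating $2w'=|g|$, we get

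$$\kappa_\nu(1-\varepsilon,1+\varepsilon)=(m_\nu+o(1))\ln(1/\varepsilon). \tag{16}$$

We shall repeatedly use the extended maximum principle [17]. If a subharmonic function is bounded above in a domain whose boundary contains a segment, it does not exceed the supremum of its boundary values at finite points.

As a first application, suppose that $\kappa_2\ge\kappa_1$ for some band, and mark the objects of each class by its index. The bounded function $\psi=\varphi_2-\varphi_1$ is subharmonic outside $(-\infty,0]\cup[a,b]\cup[B_1,\infty)$. It is nonpositive on the last two sets, and $\psi(-x)\le\psi(x)/2$ for $x\ge0$. Hence $\sup\psi\le\max(0,\frac12\sup\psi)$, so $w_2\ge w_1$. But near zero $w_2$ is of order $x^2$, while (7) shows that $w_1$ is of order $x^{5/3}$. This contradiction proves $\kappa_1>\kappa_2$.

## 4. PURITY LIMIT FOR AN ARBITRARY STACK

Let $a<b$ and $\kappa=\kappa_\nu$. We first pass from spectral averages to uniform estimates. If a real function satisfies $|f^{(k)}|\le2(2\tau)^k$ on $[a,b]$ for all $k\ge0$, then for each fixed $M$

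$$\max_{[a,b]}(|f|+|f'|)\le e^{o(\tau)}\Big(\int|f|\,d\mu+e^{-M\tau}\Big),\qquad\tau\to\infty. \tag{17}$$

Indeed, a Taylor polynomial $p$ of degree $d=O(\tau)$ approximates $f$ and $f'$ within $e^{-M\tau}$. Since the density of $\mu$ is positive almost everywhere, $|p|\le C_\varepsilon\int|p|\,d\mu$ outside a set of length $\varepsilon$. By the Remez inequality [18], this bound extends to the whole band at the cost of a factor $e^{O(d\sqrt\varepsilon)}$. By the Markov inequality [18], differentiation costs a factor $O(d^2)$. As $\varepsilon$ is arbitrary, (17) follows.

Suppose now that a sequence of stacks of lengths at most $2\tau\to\infty$ has $u(1)=v$ and $1-P\le e^{-2\kappa'\tau}$, where $\kappa'>\kappa$. Introduce the entire function

$$Y(z)=1-v\cdot u(z),\qquad Y(x)=\tfrac12|u(x)-v|^2\ \text{ for real }x. \tag{18}$$

By (4), $Y(0)\ge1-|v_0|>0$ for either sign of $v$. We shall reach a contradiction by showing that $Y(0)\to0$.

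The largest eigenvalue of $\rho_\chi$ is at least $P$. Apply (17) to $1-(\tilde v\cdot u)^2$, where $\tilde v$ is the corresponding unit eigenvector. On the whole band, $u(s)$ then stays within $e^{-\kappa'\tau+o(\tau)}$ of one of the points $\pm\tilde v$, and hence of $u(1)=v$. If the hypothesis concerns $1-\mathcal F$, we take $\tilde v=v$ directly and choose its sign.

Fix $\eta>0$ with $\kappa<(1-\eta)\kappa'$ and put $T=\tau/(1-\eta)$. A second application of (17) gives, for large $\tau$,

$$Y+|Y'|\le e^{-2\kappa T}\quad\text{on }[a,b]. \tag{19}$$

Define

$$K=\max\Big(\tau,\ \sup_{z\in\mathbb C}|Y'(z)|e^{-T\varphi(z)}\Big).$$

This number is finite by (3). We claim that $K=e^{o(T)}$. The ratio under the supremum is at most $1$ on $[a,b]$. It is at most $\tau$ at zero and at real points with $|x|\ge B$. Its logarithm is subharmonic wherever $\varphi$ is harmonic.

For $\nu=2$ both $|Y'|$ and $\varphi$ are even, and the maximum principle gives $K=\tau$ at once.

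For $\nu=1$ the segment $[-B,0]$ must also be treated as a part of the boundary. By (4), $|Y'(-x)|\le|u'(x)|$, so

$$K\le\max\Big(\tau,\ \max_{0\le x\le B}|u'(x)|e^{Tw(x)}\Big). \tag{20}$$

Integrating $Y'$ from the band and using the monotonicity of $w$, we get $Y(x)\le(1+BK)e^{-2Tw(x)}$ on $[0,B]$. Unitarity, in the form (18), now lets us take a square root:

$$|u(x)-v|\le\mathrm{const}\,\sqrt K\,e^{-T\omega(x)},\qquad x\in\mathbb R,$$

where

$$\omega(z)=\frac{|\operatorname{Im}z|+\varphi(-z)-2\varphi(z)}3.$$

Here we used that $\omega$ equals $w$ on $[0,B]$ and vanishes on the rest of the real axis, where $|u-v|\le2$.

The function $\omega$ is bounded, uniformly continuous and harmonic off the real axis. The maximum principle in each half-plane gives

$$|u(z)-v|\le\mathrm{const}\,\sqrt K\,e^{\tau|\operatorname{Im}z|-T\omega(z)}.$$

Cauchy's estimate on circles of radius $1/T$ yields $|u'(x)|\le e^{o(T)}\sqrt K\,e^{-Tw(x)}$. Thus (20) becomes $K\le\max(\tau,e^{o(T)}\sqrt K)$, which proves the claim.

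Since $\tau=(1-\eta)T$, one more application of the maximum principle in each half-plane gives, for both classes,

$$|Y'(z)|\le K\exp\big[T(\varphi(z)-\eta|\operatorname{Im}z|)\big]. \tag{21}$$

The function $\varphi-\eta|\operatorname{Im}z|$ is strictly negative on a small circle $|z|=r$. Indeed, $\varphi(x)<0$ for small real $x\ne0$, and the vertical derivative of $\varphi$ tends to zero at the origin. So $Y'$ is exponentially small on this circle, and therefore inside it.

By (21), $Y'$ is also exponentially small on $[r,a]$. Together with (19) this gives $Y(0)\to0$, the required contradiction. No sequence of stacks has an exponent larger than $\kappa_\nu$.

Finally, suppose that $\Theta_n<cn$ for infinitely many $n$. By (3) and Taylor's formula, the corresponding stacks satisfy $|u-v|\le(ec\varepsilon/2)^{n+1}$ on $[1-\varepsilon,1+\varepsilon]$. Since $P\ge\mathcal F^2$, we always have

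$$1-P\le2(1-\mathcal F)\le4\max_{[a,b]}Y. \tag{22}$$

The bound just proved, with a uniform spectrum, gives $c\,\kappa_\nu(1-\varepsilon,1+\varepsilon)\ge2\ln\frac2{ec\varepsilon}$. Letting $\varepsilon\to0$ and using (16), we obtain $c\ge c_\nu$.

## 5. STACKS THAT ATTAIN THE LIMIT

The cases $a<b$ and $a=b=1$ are treated together. We put $m=0$ in the first case and $m=m_\nu$ in the second. The plan is to build two components of $u$ as polynomials and then complete them to a stack.

Write $v=\mathbf e\cos\gamma+\mathbf o\sin\gamma$ with $0\le\gamma\le\pi/2$, where $\mathbf e$ and $\mathbf o$ are unit vectors in the coordinate planes $(u_0,u_2)$ and $(u_1,u_3)$. Let $p$ be the zeroth component of $\mathbf e$. A rotator has $\gamma=0$ and $|p|<1$. A half-wave plate has $\gamma=\pi/2$, and we choose $p=0$ for it.

We look for a real even polynomial $A$ and a real odd polynomial $C$ with

$$A(0)=p,\qquad A^2+C^2\le1\quad\text{on }[-R,R], \tag{23}$$

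for which $Y=1-A\cos\gamma-C\sin\gamma$ is small on the band.

We begin by discretizing the potential, as in weighted polynomial approximation [19]. Fix $\eta>0$. Since $\varphi=o(|z|)$, we can choose $0<\ell<a/2$ so that $|\varphi|<\beta=\eta\ell/14$ on the rectangle

$$\Pi=\{|\operatorname{Re}z|\le2\ell,\ |\operatorname{Im}z|\le\ell\}.$$

We show that for every large $R$ there are a number $N>0$, with $mN$ an even integer, and a polynomial

$$q(z)=\mathrm{const}\,(z-1)^{2mN}(z+1)^{\nu mN}\prod_i\big((z-x_i)^2+\varepsilon^2\big),\qquad x_i\in\mathbb R,\quad0<\varepsilon<\ell,$$

of degree at most $(1+2\eta)RN$, such that

$$e^{N(\varphi-\beta)}\le q\le e^{N(\varphi+\beta)}\ \text{ on }[-R,R],\qquad|q|>e^{N(\eta|\operatorname{Im}z|-2\beta)}\ \text{ on }\partial\Pi. \tag{24}$$

The signed measure $\Lambda-dx/\pi$ has density $O(x^{-2})$ at infinity. Its potential, with kernel $\ln|z-x|$, equals $\varphi-|\operatorname{Im}z|$ up to a constant, because the difference is harmonic and of at most logarithmic growth. Restricting the measure to $[-R,R]$ changes the potential on $|z|\le R$ by a constant plus $O(1/R)$.

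Now add the measure $(1+\eta)R\,dx/(\pi\sqrt{R^2-x^2})$. Its potential is constant on $[-R,R]$. After subtraction of that constant, it tends to $(1+\eta)|\operatorname{Im}z|$ on $\Pi$ as $R\to\infty$. The sum is a positive measure of mass $(1+\eta)R+O(1)$. Up to a constant, its potential is within $\beta/2$ of $\varphi+\eta|\operatorname{Im}z|$ on $[-R,R]\cup\partial\Pi$ for large $R$.

We keep the atoms. The remaining density has at worst inverse square root singularities, so its potential is continuous. We delete from it small neighbourhoods of $\pm2\ell$, divide the rest equally between the lines $\operatorname{Im}z=\pm\varepsilon$, and replace it by masses $1/N$ at its quantiles. With the parameters chosen in this order, each operation changes the potential arbitrarily little on $[-R,R]\cup\partial\Pi$. In the last operation the support is at a positive distance from this set. This proves (24).

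From now on $q$ is fixed, $T=jN$ with an integer $j\to\infty$, and all constants are independent of $j$. Put $t=z\sqrt{\eta T/(4\ell)}$ and consider the model functions

$$A_*=\cos\gamma+(p-\cos\gamma)e^{-2t^2},\qquad C_*=\sin\gamma\,\operatorname{erf}t.$$

For real $t$, convexity gives $A_*^2\le(1-e^{-2t^2})\cos^2\gamma+e^{-2t^2}$. Comparing the Gaussian integrals over a square and over a disc of equal area gives Pólya's inequality $\operatorname{erf}^2t\le1-e^{-4t^2/\pi}$. Therefore

$$1-A_*^2-C_*^2\ge\sin^2\gamma\,\big(e^{-4t^2/\pi}-e^{-2t^2}\big)\ge\tfrac12\sin^2\gamma\;t^2e^{-2t^2}. \tag{25}$$

The corresponding function $Y$ is

$$Y_*=\sin^2\gamma\,\operatorname{erfc}t+\cos\gamma\,(\cos\gamma-p)e^{-2t^2}.$$

Let $F=Y_*$ in $\Pi$, $F=0$ in the rest of the right half-plane, and $F=2\sin^2\gamma$ in the rest of the left half-plane. This function has a jump $J$ on the contour $\Gamma$ formed by $\partial\Pi$ and the rays $\{iy:|y|\ge\ell\}$.

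Since $|\operatorname{erfc}t|\le|e^{-t^2}|$ for $\operatorname{Re}t\ge0$, we have $|J|\le|e^{-t^2}|+2|e^{-2t^2}|$ on $\partial\Pi$. Using (24), we obtain the following estimates.

- On the horizontal sides, $|J|\le3e^{7\beta T}$ and $|q|^j>e^{12\beta T}$.
- On the vertical sides, $|J|\le3e^{-10\beta T}$ and $|q|^j>e^{-2\beta T}$.
- On the rays, $|J|\le2$ and $|q|^j>e^{12\beta T}$, because $|q(iy)|$ increases with $|y|\ge\ell$.

Hence $|J/q^j|\le3e^{-5\beta T}$ on all of $\Gamma$.

Let $Q=z^2(z^2-1)^2q^j$, and let $Y_0$ be the polynomial of degree less than $\deg Q$ that interpolates $F$ at the zeros of $Q$, with multiplicities. It is real by symmetry. The function $(F-Y_0)/Q$ is holomorphic off $\Gamma$, vanishes at infinity and has the jump $J/Q$. Therefore

$$F(x)-Y_0(x)=\frac{Q(x)}{2\pi i}\int_\Gamma\frac{J(\zeta)\,d\zeta}{Q(\zeta)(\zeta-x)}=O(e^{-5\beta T})\,Q(x) \tag{26}$$

uniformly on $[-R,R]$. For $x$ near $\pm2\ell$ we obtain this estimate by moving the vertical side a small fixed distance away from $x$. No zeros of $Q$ are crossed, the bounds persist, and $F(x)$ changes at most by $J(x)$, which obeys the same estimate.

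To secure (23) we add a nonnegative correction that dominates this error. Put $W=e^{-4\beta T}Q$. By (24),

$$0\le W(x)\le\mathrm{const}\;x^2e^{T(\varphi(x)-3\beta)}\quad\text{on }[-R,R]. \tag{27}$$

Consider first $\nu=1$. Take $Y=Y_0+W=F+(1+o(1))W$ and define

$$A(x)=\frac{2-Y(x)-Y(-x)}{2\cos\gamma},\qquad C(x)=\frac{Y(-x)-Y(x)}{2\sin\gamma}.$$

Then $A(0)=p$. By parity it suffices to check (23) for $x\ge0$. With $Z(x)=Y(-x)-2\sin^2\gamma$, direct calculation gives

$$1-A^2-C^2=2Y-\frac{(Y+Z)^2}{4\cos^2\gamma}-\frac{(Y-Z)^2}{4\sin^2\gamma}\ge2Y-c_\gamma(Y^2+Z^2), \tag{28}$$

where $c_\gamma$ depends only on $\gamma$. Since $2\varphi(-x)=\varphi(x)$, inequalities (24) imply $W(-x)^2=O(e^{-\beta T})W(x)$.

As $e^{-2t^2}=o(\operatorname{erfc}t)$ for $t\to+\infty$, there is a constant $t_0$ such that for $t\ge t_0$

$$0\le F(x)\le\frac1{10c_\gamma},\qquad|F(-x)-2\sin^2\gamma|\le2F(x).$$

In this range $Y^2+Z^2\le10F^2+o(1)W$, so the right side of (28) is at least $F+(2-o(1))W\ge0$.

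For $0\le t\le t_0$, (26) and (27) show that $A-A_*$ and $C-C_*$ are $o(1)\,t^2$. In that range (23) follows from (25).

Now let $\nu=2$ and $\widetilde W(x)=W(x)+W(-x)$. For a rotator, $1-F$ is even. We take $C=0$ and let $A$ be the even part of $1-Y_0$ minus $\widetilde W$. Then $A(0)=p$ and $Y=F+(1+o(1))\widetilde W$. This lies in $[0,2]$ for large $T$, since $0\le F\le1-p<2$.

For a half-wave plate, $1-F$ is odd. We take $A=0$ and let $C$ be the odd part of $1-Y_0$ minus $x\widetilde W$. On $[0,R]$,

$$Y=F+\big(x+O(e^{-\beta T})\big)\widetilde W\le1+o(1).$$

For $x\ge1/T$ both terms are nonnegative, and for $x\le1/T$ we have $F\ge1/2$. So again $0\le Y\le2$.

In every case (23) holds for large $T$, and the degrees of $A$ and $C$ do not exceed an integer $d\le(1+2\eta)RT+7$. Outside $\Pi$ we have $F=0$ on the positive axis, so

$$Y(x)\le e^{-2Tw(x)}\quad(2\ell<x\le R),\qquad Y(x)=O\big((x-1)^{2mT+2}\big)\quad(x\to1). \tag{29}$$

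It remains to produce the plates. We use the completion method and Theorem 1 of Low, Yoder and Chuang [8]. In our notation the theorem reads as follows: an $SU(2)$-valued trigonometric polynomial in $\theta s$ of degree at most $d$ that satisfies (4) is a product (1) of $2d$ plates of equal length $\theta$.

Substitute $x=R\sin\theta s$ with $\theta=\arcsin(1/R)$, so that $s=1$ corresponds to $x=1$. The trigonometric polynomial $1-A^2-C^2$ is even and nonnegative. By the Fejér–Riesz theorem it equals $|r(e^{i\theta s})|^2$ for a real polynomial $r$ of degree at most $2d$.

Write $e^{-id\theta s}r(e^{i\theta s})=A_1+iC_1$, where $A_1$ is even and $C_1$ is odd. Put

$$u=A\,\mathbf e+A_1\mathbf e^\perp+C\,\mathbf o+C_1\mathbf o^\perp,$$

with the perpendicular unit vectors taken in the same two coordinate planes. Then $|u|=1$ and $1-v\cdot u=Y$. Since $A_1(0)^2=1-p^2$, the sign of $r$ can be chosen so that (4) holds. We obtain a stack with $u(1)=v$ and, for large $R$ and $T$,

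$$\Theta=2d\theta\le2(1+3\eta)T. \tag{30}$$

If $a<b$, we choose $R$ so large that $R\sin\theta s>2\ell$ and $w(R\sin\theta s)\ge\kappa_\nu-\eta$ on the band. Then (22) and (29) give

$$1-P\le2(1-\mathcal F)\le4e^{-2T(\kappa_\nu-\eta)}.$$

The values of $T$ form an arithmetic progression, $P_{\max}$ is monotone and $\eta$ is arbitrary. Together with section 4 this proves (5) and its fidelity version.

If $a=b=1$, then (18) and (29) give $u-v=O((s-1)^{m_\nu T+1})$. By (30), $\limsup\Theta_n/n\le2(1+3\eta)/m_\nu$. Together with (15) and section 4 this proves (9).

## 6. CONCLUSION

The description of a single dispersive phase plate is extended to an optimization over all stacks of one material. The exact exponent with which the purity can approach unity as the thickness grows is obtained for every nontrivial gate. It depends on the spectrum only through the edges of the band, and on the gate only through one of two classes. The optimal cost of each order of compensation is found to be about $1.688\pi$ for half-wave plates and rotators and $1.502\pi$ for all other gates. Both limits are approached by stacks of identical thin plates.

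The results are asymptotic for a fixed gate and spectrum. Subexponential factors and exact optima at small orders are not determined. Reflection losses and combinations of different materials lie outside the model.

## REFERENCES

[1] Bogdanov Yu. I., Bantysh B. I., Chernyavskiy A. Yu., Lukichev V. F., Orlikovsky A. A. The study of amplitude and phase relaxation impact on the quality of quantum information technologies, arXiv preprint, December 2014.

[2] Bogdanov Yu. I., Kalinkin A. A., Kulik S. P., Moreva E. V., Shershulin V. A. Quantum polarization transformations in anisotropic dispersive medium, 2012, arXiv:1206.4018.

[3] Bogdanov Yu. I., Bantysh B. I., Kalinkin A. A., Kulik S. P., Moreva E. V., Shershulin V. A. Optical polarization echo: Manifestation and study by methods of quantum tomography of states and processes // JETP, 2014, V. 118, P. 845–855.

[4] Bantysh B. I., Bogdanov Yu. I., Bogdanova N. A., Kuznetsov Yu. A. Precise tomography of optical polarization qubits under conditions of chromatic aberration of quantum transformations, 2020, arXiv:2001.07255.

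[5] Pancharatnam S. Achromatic combinations of birefringent plates, I, II // Proc. Indian Acad. Sci. A, 1955, V. 41, P. 130–144.

[6] Ivanov S. S., Rangelov A. A., Vitanov N. V., Peters T., Halfmann T. Highly efficient broadband conversion of light polarization by composite retarders, 2011, arXiv:1110.1289.

[7] Low G. H., Yoder T. J., Chuang I. L. Optimal arbitrarily accurate composite pulse sequences, 2013, arXiv:1307.2211.

[8] Low G. H., Yoder T. J., Chuang I. L. The methodology of resonant equiangular composite quantum gates, 2016, arXiv:1603.03996.

[9] Gevorgyan H., Vitanov N. V. Ultrahigh-fidelity composite rotational quantum gates, 2020, arXiv:2012.14692.

[10] Van Damme L., Ansel Q., Glaser S. J., Sugny D. Robust optimal control of two-level quantum systems, 2017, arXiv:1704.07653.

[11] Cao X., Cui J., Yung M. H., Wu R.-B. Robust control of single-qubit gates at the quantum speed limit, 2023, arXiv:2309.05360.

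[12] Zeng J., Deng X.-H. Fundamental costs of noise-robust quantum control: speed limits and complexity, 2025, arXiv:2510.07183.

[13] Balada Gaggioli L. Time-optimal robust quantum control for partially known errors, 2026, arXiv:2610.21596.

[14] Eremenko A., Yuditskii P. Uniform approximation of sgn x by polynomials and entire functions // J. Anal. Math., 2007, V. 101, P. 313–324.

[15] Nikishin E. M., Sorokin V. N. Rational Approximations and Orthogonality. American Mathematical Society, 1991.

[16] Eynard B., Kristjansen C. Exact solution of the O(n) model on a random lattice // Nucl. Phys. B, 1995, V. 455, P. 577–618.

[17] Ransford T. Potential Theory in the Complex Plane. Cambridge University Press, 1995.

[18] Borwein P., Erdélyi T. Polynomials and Polynomial Inequalities. Springer, 1995.

[19] Saff E. B., Totik V. Logarithmic Potentials with External Fields. Springer, 1997.
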